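\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\rc}{r_{\rm c}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Speed limits and directed quantum transport\\ in magnetic billiard chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a charged particle in a homogeneous magnetic field, confined to a
periodic channel with one straight wall and one wall of arbitrary profile. This
includes the barrier billiard for which Acevedo and Dittrich found numerical
evidence of directed quantum transport. We prove two speed limits. In one
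direction, only the regular skipping motion can outrun the orbit that grazes the
obstacles. In the other, all trajectories and all Bloch states stay below the
free speed by an explicit margin, independent of $\hbar$. We deduce that,
outside an exponentially small set of Bloch phases, every fast eigenstate is
exponentially close to a single edge state of the straight wall, and conversely.
This holds for all profiles and for periods up to $\exp(c/\hbar)$, without
exceptional states and without any ergodicity assumption. It yields the exact
semiclassical shape of the regular peak in the level-velocity distribution, the
mean drift of the remaining states, and a permanent current from unbiased wave
packets.
\end{abstract}

\section{Introduction}

Directed motion without a mean force was first studied in dissipative systems
\cite{Rei02} and later found in Hamiltonian ones \cite{FYZ00,SOKD01}. There it
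rests on a sum rule: the currents of all invariant sets add up to zero, so a
transporting regular region forces the rest of phase space to drift the other
way. The quantum fingerprint of this mechanism is a lopsided distribution of band
slopes, with a regular peak on one side and a broad background on the other
\cite{SOKD01,SDK05}.

Magnetic billiard chains realize the mechanism without driving. Orbits skipping
along a straight wall form the regular region, while obstacles on the opposite
wall scatter the others. Schanz and Prusty \cite{SP05} calculated the classical
drift for semicircular obstacles. Acevedo and Dittrich \cite{AD09} quantized a
chain of thin barriers numerically and observed the expected peak in a histogram
of band slopes.

It is not obvious that the peak survives the semiclassical limit. Band slopes
describe motion over infinite times, and tunnelling couples each regular state to
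a dense background of other levels. The separation of eigenstates into regular
and irregular ones, conjectured by Percival \cite{Per73}, is in fact seen to fail
in sufficiently large systems, where chaotic states flood the regular region
\cite{HKOS02,BKM05}. Tunnelling out of skipping states also governs transport
through magnetic wires with one rough wall \cite{Fei06}.

The closest rigorous work we know is that of Asch and Knauf. They conjectured
that band velocities in smooth periodic potentials have the classical limit
distribution, and proved this for ergodic and for separable motion \cite{AK98}.
For mixed systems they varied the quasimomentum to separate the approximate
eigenvalues of KAM tori from one another \cite{AK99}. Resonances with the
remaining levels were handled by counting, which loses as many states as the
non-KAM region holds. That argument is effective when tori fill most of phase
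space, whereas the skipping orbits behind the histogram of \cite{AD09} fill about
$8\%$ of it. A second line of work varies the system itself, following Hassell
\cite{Has10}. It has given Percival's separation, up to a set of states of
density zero, for almost every member of a family of mushroom billiards, using
the ergodicity of their chaotic part \cite{Gom18}. It has also given sequences of
eigenstates with weight on KAM tori \cite{GH18} and, recently, sequences of
bouncing-ball modes \cite{LZ26}. In Hall systems, individual edge states have
been identified at energies in a gap of the bulk spectrum \cite{FM03}. No such
gap is available here.

In this paper we show that magnetic chains have a property which replaces
ergodicity, a dominant regular region and a spectral gap alike: \emph{the regular
states are faster than all others}. As the Bloch phase varies, regular levels
must therefore cross the background transversally, and resonances are
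exponentially rare. This allows us to identify every fast eigenstate, for every
profile of the scattering wall. The speed limit comes from the balance between
the Lorentz force and the pressure on the walls. That balance is familiar from
quantum Hall edge states \cite{DP99,FGW00}, and the sign of the force exerted by
a graph is familiar from rough-surface scattering \cite{CM05}. The new step is to
combine them with a sharp bound on the forward motion lost at each bounce.

In Section 2 we define the billiards and prove the classical speed limits in both
directions. Section 3 contains their quantum counterparts, the main result
(Theorem \ref{th:main}), and its consequences for level velocities and wave
packets. Section 4 lists what remains open. Three technical steps are carried out
in the appendices.

\section{Classical magnetic billiard}

\subsection{Billiard geometry and trajectories}

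The billiard is the region
\begin{equation}
\Omega=\{(x,y):0<y<F(x)\},\qquad d\le F\le w,\qquad F(0)=d>0,
\end{equation}
where the profile $F$ is lower semicontinuous and has period $l\ge1$. We call
$y=0$ the floor and the rest of the boundary the ceiling. The billiard of
\cite{AD09}, with barriers of length $a$, has $F=d=w-a$ at the multiples of $l$
and $F=w$ elsewhere. The billiard of \cite{SP05} is also included. In this
section the walls are piecewise smooth, and trajectories are assumed to avoid
corners and to have finitely many reflections in finite time. The quantum
theorems need no smoothness.

Mass and charge are unity and the field is $B>0$, so that $\dot v_x=Bv_y$ and
$\dot v_y=-Bv_x$ between specular reflections. At energy $E$ the speed is
$s=\sqrt{2E}$ and the cyclotron radius is $\rc=s/B$. The momentum $p=v_x-By$
changes only at the ceiling.

An orbit leaving the floor at an angle $\theta\in(0,\pi)$ to the $x$-axis has
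$p=s\cos\theta$. If unobstructed, it rises to the height $\rc(1-\cos\theta)$ and
advances with mean velocity $s\sin\theta/\theta$. For $d<2\rc$ we define the
grazing angle and the grazing velocity by
\begin{equation}\label{eq:vstar}
\cos\theta_*=1-\frac d\rc,\qquad v_*(E)=s\,\frac{\sin\theta_*}{\theta_*}.
\end{equation}
The orbits with $\theta<\theta_*$ never reach the ceiling. They form the regular
component called $R_m$ in \cite{AD09}, and their velocities fill the interval
$(v_*,s)$. Statements involving $v_*$ will assume $d<2\rc$. Their proofs use only
$F\ge d$, so in stronger fields one may replace $d$ by any number below $2\rc$.

\subsection{Directed transport}\label{se:class}

If $F$ is not constant, $\Omega$ contains a rectangle
$(x_1,x_1+b)\times(0,d+a)$ with $a,b>0$ and $0\le x_1\le l-b$. For the barrier
billiard, $a$ is the barrier length and $b=l$. Put
\begin{equation}\label{eq:beta}
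\Lambda=l\left(\frac1{2a}+\frac{4\rc}{b^2}+\frac{3\rc}{ab}\right),\qquad
\beta=\frac1{2+2\Lambda^2}.
\end{equation}

\begin{theorem}\label{th:class}
Let $\Delta x=x(t)-x(0)$.
\begin{itemize}
\item[(i)] Every trajectory outside $R_m$ satisfies $\Delta x\le v_*t+6\rc$ for
all $t\ge0$.
\item[(ii)] If $F$ is not constant, every trajectory satisfies
$\liminf_{t\to\infty}\Delta x/t\ge-(1-\beta)s$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
Let $\theta_i\ge\theta_*$ be the angles of the floor collisions in $[0,t]$, and
let $S=\sum_i\sin\theta_i$. Each of them increases $v_y$ by $2s\sin\theta_i$. A
collision with the ceiling cannot increase $v_y$, since $\Omega$ lies below a
graph. Integrating $\dot v_y=-Bv_x$ gives
\begin{equation}\label{eq:clforce}
\Delta x\le2\rc S+2\rc .
\end{equation}

Next write $v_x=s\cos\alpha$ and consider the two arcs inside the strip $0<y<d$
that descend to and rise from a floor collision. On each, $\alpha$ runs between
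$\theta$ and $\alpha_d$, where $\cos\alpha_d=\min(1,\cos\theta+d/\rc)$. Together
they contribute $2\rc K(\theta)\sin\theta$ to $\int(s-v_x)\dd t$, where
\begin{equation}\label{eq:K}
K(\theta)=\frac1{\sin\theta}\int_{\alpha_d}^{\theta}(1-\cos\alpha)\dd\alpha
=\int_0^{d/\rc}\left[\frac{\bigl(1-z/(1-\cos\theta)\bigr)_+}
{(1+\cos\theta)(1+\cos\theta+z)}\right]^{1/2}\dd z .
\end{equation}
The second form follows from the substitution $z=\cos\alpha-\cos\theta$. It shows
that \emph{$K$ is increasing on $(0,\pi)$}. The first form gives
\begin{equation}\label{eq:Kreg}
1+K(\theta)=\theta/\sin\theta\qquad(\theta\le\theta_*).
\end{equation}
Arcs of different collisions do not overlap, and only those of the first and last
collision can extend beyond $[0,t]$. Since $s-v_x\ge0$ everywhere,
\[
st-\Delta x\ge2\rc K(\theta_*)(S-2)\ge K(\theta_*)(\Delta x-6\rc)
\]
by \eqref{eq:clforce}. The claim follows from \eqref{eq:Kreg}.
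\end{proof}

\begin{proof}[Proof of (ii)]
Let $g(x)$ be the symmetric tent function on $(x_1,x_1+b)$ with integral $l$, so
that $g\le2l/b$ and $|g'|\le4l/b^2$. Let $G(x)=\int_0^xg-l/2$, so that
$|G|\le l/2$. Let $\chi(y)$ equal $1$ for $y\le d$, vanish for $y\ge d+a$, and be
linear in between. On $0\le x<l$ define
\begin{equation}\label{eq:mult}
X=g\chi,\qquad \Phi=x-\chi G,
\end{equation}
and continue both periodically. The function $\Phi$ jumps only at $x\in l\mathbb
Z$, $y>d$, which is outside $\Omega$. The function $X$ vanishes on the ceiling,
so $Xv_y$ jumps only at the floor, and there it increases.

Denote by a bar the time average along a sequence of times that realizes the
lower limit $v$ and on which the averages below converge. Differentiating the
bounded quantities $\Phi$ and $Xv_y$, we find
\[
v=\overline{Xv_x}+\overline{\chi'Gv_y},\qquad
B\,\overline{Xv_x}\ge\overline{g'\chi v_xv_y}+\overline{g\chi'v_y^2}.
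\]
Moreover $\overline{v_y^2}\le\overline{v_y^2+(s+v_x)^2}=2s(s+v)$. Hence
\begin{equation}\label{eq:left}
-v\le\Lambda\sqrt{2s(s+v)} .
\end{equation}
If $u=-v/s$ is positive, this gives $1-2(1-u)\le u^2\le2\Lambda^2(1-u)$, that is,
$1-u\ge\beta$.
\end{proof}

Part (i) holds whatever islands or chaotic components lie outside $R_m$. For the
barrier billiard the constant $v_*$ is optimal, because trajectories with
$\theta$ slightly above $\theta_*$ can follow a grazing orbit that misses the
tips for arbitrarily long times. Part (ii) shows that the fastest skipping orbits
have no counterpart moving to the left. It fails in the empty channel, where a
half-turn exchanges the two walls.

\section{Quantization}

The Hamiltonian is
\begin{equation}
H=\tfrac12(\pi_x^2+\pi_y^2),\qquad \pi_x=-i\hbar\partial_x+By,\qquad
\pi_y=-i\hbar\partial_y ,
\end{equation}
with Dirichlet conditions, defined by its quadratic form on $H^1_0(\Omega)$.
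Bloch states obey $\psi(x+l,y)=e^{ik}\psi(x,y)$, $0\le k<2\pi$, and are
normalized on one cell. We put
\[
M=l/\hbar,\qquad q=k/M .
\]
Removing the factor $e^{iqx/\hbar}$ replaces $\pi_x$ by $\pi_x+q$ and gives an
analytic family $H(q)$ with discrete spectrum on a fixed domain. The velocity of
a normalized state is $v=\ip{\psi,\pi_x\psi}$. On an analytic eigenvalue branch
it equals the band slope ${\rm d}E/{\rm d}q$ \cite{Kato}, and $|v|\le s$.

We fix $B$, $d$, $w$ and a compact energy interval $I$ on which $d<2\rc$. A state
of energy $E$ will be called \emph{$\delta$-fast} if $v\ge v_*(E)+\delta$. The
margin $\delta>0$ is fixed and small enough that $v_*+3\delta<s$ on $I$.
Constants $C$ and terms $o(1)$, as $\hbar\to0$, may depend on $B,d,w,I,\delta$,
but not on $F$, $l$ or $k$.

\subsection{Edge states}

Without the ceiling the problem separates. Let $\eps_n(p)$ and $U_{n,p}(y)$,
$n\ge1$, be the eigenvalues and real normalized eigenfunctions of
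\begin{equation}
H_0(p)=\tfrac12(-\hbar^2\partial_y^2+\xi^2),\qquad \xi=p+By,
\end{equation}
on $y>0$, with a Dirichlet condition at $0$. The \emph{edge states} of Bloch
phase $k$ are the orthonormal functions
\begin{equation}
\varphi_{nj}=l^{-1/2}e^{ip_jx/\hbar}U_{n,p_j}(y),\qquad p_j=q+2\pi j/M,\quad
j\in\mathbb Z .
\end{equation}
To compare billiard states with them, we extend the former by zero.

For a function $u(y)$ with $u(0)=0$ let $P[u]=\hbar^2|u'(0)|^2/2B$. This is the
force on the floor divided by $B$. If $u$ decays rapidly, integration by parts
gives
\begin{equation}\label{eq:balance}
P[u]=\ip{u,\xi u}+\frac2B\Re\ip{u',(H_0(p)-E)u}.
\end{equation}
In particular, an edge state has velocity $\eps_n'(p)=P[U_{n,p}]>0$. The next two
lemmas are proved in appendix A. Parts (i) and (ii) of the first are the usual
WKB description.

\begin{lemma}\label{le:edge}
For edge states with energy $\eps=s^2/2$ in a small neighbourhood of $I$, and for
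small $\hbar$, the following hold.
\begin{itemize}
\item[(i)] The velocity is $s\sin\theta/\theta+o(1)$, uniformly, where
$\cos\theta=\max(p/s,-1)$.
\item[(ii)] There is $\eta>0$ such that all $\delta$-fast states have their
turning point $(s-p)/B$ below $d-4\eta$. Let $\zeta(y)$ be a smooth cutoff, equal
to $1$ for $y\le d-2\eta$ and to $0$ for $y\ge d-\eta$. For some $c_0>0$ these
states satisfy
\begin{equation}\label{eq:sigma}
\norm{(1-\zeta)\varphi}+\norm{\pi_x(1-\zeta)\varphi}
+\norm{(H-\eps)\zeta\varphi}\le\sigma:=e^{-c_0/\hbar}.
\end{equation}
\item[(iii)] At equal energy, the velocities of two branches $n<n'$ satisfy
$v_n-v_{n'}\ge\pi B^2\hbar^2v_{n'}/4s^4$. This part holds at all energies.
\end{itemize}
\end{lemma}

The second lemma is the wave version of the loss per bounce, \eqref{eq:K}.

\begin{lemma}\label{le:open}
Let $s^2/2\in I$, let $\theta_0$ lie in a fixed compact subset of $(0,\pi)$, and
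let $p\le s\cos\theta_0$. For $u\in H^2(0,d)$ with $u(0)=0$ put
$f=\hbar^2u''+(s^2-\xi^2)u$. Then, uniformly in all these data,
\[
\int_0^d\!\bigl[(s-\xi)^2|u|^2+\hbar^2|u'|^2\bigr]\dd y\ge2sK(\theta_0)P[u]
-o(1)\bigl(\norm u^2+\norm{\hbar u'}^2+\hbar^{-3}\norm f^2\bigr).
\]
\end{lemma}

We shall use two crude counts. At most $CM^2$ pairs $(n,j)$ give a $\delta$-fast
edge state with energy near $I$ for some $k$, because $|p_j|\le s$ and
$\eps_n\ge(n-\frac12)\hbar B$. Likewise $H(q)$ has at most $CM^2$ eigenvalues
below any fixed energy, by comparison with the empty channel of width $w$.

\subsection{Spectrum and eigenstates}

\subsubsection{Bands with negative slope}

The leftward speed limit carries over without any quantum correction.

\begin{theorem}\label{th:left}
If $F$ is not constant, then for all $\hbar>0$, all $B>0$ and all $k$, every
Bloch eigenstate of energy $s^2/2$ has velocity $v\ge-(1-\beta)s$, with $\beta$
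given by \eqref{eq:beta}.
\end{theorem}

\begin{proof}
Put $Y=\pi_y\psi$, $Z=(\pi_x+s)\psi$ and $N^2=\norm Y^2+\norm Z^2=2s(s+v)$. Let
$J_x=\Re\bar\psi\pi_x\psi$ and $J_y=\Re\bar\psi Y$. Testing the eigenvalue
equation with $\Phi\psi$, see \eqref{eq:mult}, and taking the imaginary part
gives
\begin{equation}\label{eq:cont}
v=\int XJ_x+\int\chi'GJ_y\ge\int XJ_x-\frac{l}{2a}N .
\end{equation}
The eigenvalue equation and $[\pi_x,\pi_y]=i\hbar B$ imply
$\partial_xT_{xy}+\partial_yT_{yy}=-BJ_x$, where
\[
T_{xy}=\Re\overline{\pi_x\psi}\,Y,\qquad
T_{yy}=\tfrac12\bigl(|Y|^2-|\pi_x\psi|^2+s^2|\psi|^2\bigr)
\le\tfrac12|Y|^2+s|\psi||Z| .
\]
Multiply by $X$ and integrate. To avoid any question of regularity at the
ceiling, do this first for a slightly smaller rectangle and pass to the limit. On
the floor $T_{yy}\ge0$, and $g\chi'\le0$ everywhere. Using
$\norm{\pi_x\psi},\norm Y\le s$ we obtain
\[
B\int XJ_x\ge\int(g'\chi T_{xy}+g\chi'T_{yy})
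\ge-\Bigl(\frac{4l}{b^2}+\frac{3l}{ab}\Bigr)sN .
\]
With \eqref{eq:cont} this is \eqref{eq:left}, and we conclude as before.
\end{proof}

\subsubsection{Bands with positive slope}

The quantum form of the force balance \eqref{eq:clforce} is derived in appendix
B. For every normalized Bloch function in the domain of $H$ and every $E\ge0$,
\begin{equation}\label{eq:rellich}
v\le\frac{\hbar^2}{2B}\int_0^l|\partial_y\psi(x,0)|^2\dd x
-\frac2B\Re\ip{\partial_y\psi,(H-E)\psi}.
\end{equation}
It leads to the rightward speed limit. We need this for approximate eigenstates
as well as exact ones.

\begin{proposition}\label{pr:right}
Let $\hbar$ be small, $M^2\sigma\le1$, $E\in I$ and $k$ arbitrary. Suppose that a
normalized Bloch function satisfies $\norm{(H-E)\psi}\le\hbar^2$ and
$v\ge v_*(E)+2\delta$. Then there is a $\delta$-fast edge state $\varphi$ of the
same Bloch phase with $|\eps-E|\le\hbar$ and $|\ip{\varphi,\psi}|\ge M^{-2}$.
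\end{proposition}

\begin{proof}
Assume there is none. In the strip $0<y<d$ expand
$\psi=l^{-1/2}\sum_je^{ip_jx/\hbar}u_j(y)$. The residuals $f_j$ of Lemma
\ref{le:open} are the Fourier coefficients of $-2(H-E)\psi$, so
$\sum_j\norm{f_j}^2\le4\hbar^4$. Define $\theta_0<\theta_*$ by
$s\sin\theta_0/\theta_0=v_*+3\delta/2$. Call the mode $j$ closed if
$p_j>s\cos\theta_0$, and open otherwise.

We first show that the closed modes exert a negligible force on the floor. We may
take $\eta$ in Lemma \ref{le:edge} so small that their turning points also lie
below $d-4\eta$. Then $\xi^2-s^2\ge2sB\eta$ on $(d-3\eta,d)$. Let $\zeta_1$ be a
cutoff supported in this interval and equal to $1$ on the support of $\zeta'$.
The identity
\[
\int\bigl[\hbar^2|(\zeta_1u_j)'|^2+(\xi^2-s^2)|\zeta_1u_j|^2\bigr]
=\hbar^2\int\zeta_1'^2|u_j|^2-\Re\int\zeta_1^2\bar u_jf_j
\]
bounds the norms of $u_j$ and $\hbar u_j'$ on that support by
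$C(\norm{f_j}+\hbar\norm{u_j})$. It follows that
$\norm{(H_0(p_j)-E)\zeta u_j}\le C(\norm{f_j}+\hbar^2\norm{u_j})$, and hence
\begin{equation}\label{eq:closed}
\sum_{\rm closed}\norm{(H_0(p_j)-E)\zeta u_j}^2\le C\hbar^4 .
\end{equation}
Expand each $\zeta u_j$ in the $U_{n,p_j}$. By \eqref{eq:closed}, the terms with
$|\eps-E|>\hbar$ have total weight at most $C\hbar^2$. The other terms belong to
$\delta$-fast edge states, by Lemma \ref{le:edge}(i). There are at most $CM^2$ of
them, and by assumption their coefficients $\ip{\zeta\varphi,\psi}$ have modulus
at most $M^{-2}+\sigma\le2M^{-2}$. Thus
$\sum_{\rm closed}\norm{\zeta u_j}^2\le C\hbar^2$. Now apply \eqref{eq:balance}
to $\zeta u_j$ and sum. Since $\norm{\pi_x\psi}\le C$ and
$\norm{\partial_y\psi}\le C/\hbar$, the Cauchy--Schwarz inequality gives
$\sum_{\rm closed}P[u_j]\le C\hbar$. Inequality \eqref{eq:rellich} becomes
\[
v\le\sum_{\rm open}P[u_j]+C\hbar .
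\]

On the other hand, we can keep only the open modes in the strip and apply Lemma
\ref{le:open} to each:
\[
2s(s-v)=\norm{(s-\pi_x)\psi}^2+\norm{\pi_y\psi}^2+O(\hbar^2)
\ge2sK(\theta_0)\sum_{\rm open}P[u_j]-o(1).
\]
The last two inequalities give $s-v\ge K(\theta_0)v-o(1)$. By \eqref{eq:Kreg},
$v\le v_*+3\delta/2+o(1)$, a contradiction.
\end{proof}

\subsubsection{Bloch states}

We can now identify the fast eigenstates one by one.

\begin{theorem}\label{th:main}
There are $c,\hbar_0>0$, depending only on $B,d,w,I,\delta$, with the following
property. Let $\hbar<\hbar_0$, let $1\le l\le e^{c/\hbar}$, and let $F$ be any
profile of period $l$ with $d\le F\le w$. Then, for all $k$ outside a set of
measure at most $e^{-c/\hbar}$:
\begin{itemize}
\item[(a)] Every $\delta$-fast edge state with energy in $I$ has a partner. This
means a Bloch eigenstate with a simple eigenvalue whose wave function (in $L^2$),
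energy and velocity differ from those of the edge state by at most
$e^{-c/\hbar}$.
\item[(b)] Every $\delta$-fast Bloch eigenstate with energy in $I$ is the partner
of an edge state.
\end{itemize}
\end{theorem}

The proof is given in appendix C. Its idea is to remove one edge state from the
Hilbert space. By Proposition \ref{pr:right}, all nearby levels of the remaining
operator have a smaller slope than the removed one. They can therefore stay
exponentially close to it only on exponentially short intervals of $k$.

All eigenstates in $I$ that are not partners have $v<v_*+\delta$. By
orthogonality, they have overlap at most $e^{-c/\hbar}$ with each edge state in
(a). Since the cell may contain exponentially many obstacles of arbitrary shapes,
the theorem excludes flooding up to exponentially large system sizes. A threshold
of this form is what the criterion of \cite{BKM05} predicts.

\subsection{Directed quantum transport}

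We first determine the histogram of band slopes above $v_*$. Fix a billiard with
piecewise smooth walls and cell area $l\bar w$. Sample the Bloch states with
energy in $I$, with $k$ uniformly distributed. Let $\hbar\to0$, and then shrink
$I$ to an energy $E$.

\begin{corollary}\label{co:stat}
On $v>v_*$ the distribution of level velocities converges vaguely to the image of
\begin{equation}\label{eq:peak}
\frac{\rc}{\pi\bar w}\,\theta\sin\theta\dd\theta,\quad0<\theta<\theta_*,
\qquad\text{under}\qquad v=s\,\frac{\sin\theta}\theta .
\end{equation}
For each $\theta<\theta_*$, the states faster than $s\sin\theta/\theta$ make up
the fraction $f_R=\rc(\sin\theta-\theta\cos\theta)/\pi\bar w$. The mean velocity
of all the others tends to
\begin{equation}\label{eq:drift}
-\frac s2\;\frac{\theta-\sin\theta\cos\theta}
{\pi\bar w/\rc-(\sin\theta-\theta\cos\theta)} .
\end{equation}
\end{corollary}

\begin{proof}
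By Theorem \ref{th:main}, we may count edge states instead of fast eigenstates.
Distinct edge states are orthogonal and so have distinct partners, and the
exceptional phases have negligible weight. Averaging over $k$ turns $\sum_j$ into
$l\int\dd p/2\pi\hbar$. At fixed $p=s\cos\theta$ the transverse motion has period
$2\theta/B$, so the one-dimensional Weyl law gives
$(2\theta/B)\dd E/2\pi\hbar$ levels. By dominated convergence in $p$, the density
of edge states is asymptotically
$l(2\pi\hbar)^{-2}\,2\rc\theta\sin\theta\dd\theta\dd E$. Weyl's law for the cell
gives $2\pi l\bar w(2\pi\hbar)^{-2}\dd E$ states in all. The ratio is
\eqref{eq:peak}.

Integration yields $f_R$ and the current
$\tau=\rc s(\theta-\sin\theta\cos\theta)/2\pi\bar w$ of the faster states. Each
ordered band $E_m(q)$ is periodic and Lipschitz, so
$\int1_I(E_m)E_m'\dd q=0$. This is the quantum sum rule of \cite{SOKD01}. The
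other states therefore have mean velocity $-\tau/(1-f_R)$, which is
\eqref{eq:drift}.
\end{proof}

As $\theta\to\theta_*$, these expressions become the classical weight and drift
found in \cite{SP05,AD09}. The distribution has positive weight arbitrarily close
to $+s$ and, by Theorem \ref{th:left}, none below $-(1-\beta)s$. It is thus
asymmetric for every non-constant profile.

For the histogram in \cite{AD09} one has $B=10$, $d=0.8$, $\bar w=1$ and
$E\approx2300$. Then \eqref{eq:peak} is a peak of weight $0.083$ on
$65.1<v<67.8$, consistent with the peak reported there near $66$. We have not
estimated $\hbar_0$, so this comparison is only indicative.

The remaining two results concern the time evolution in the infinite chain.
Neither has an upper limit on the time.

\begin{corollary}
Let $\Pi$ project onto the $\delta$-fast edge states with energy in $I$, for all
$k$. Under the conditions of Theorem \ref{th:main}, every normalized state
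initially supported in one cell satisfies
\[
\sup_{t}\,\bigl|\norm{\Pi\psi(t)}^2-\norm{\Pi\psi(0)}^2\bigr|\le e^{-c/\hbar}.
\]
\end{corollary}

\begin{proof}
All Bloch components of the state have norm $1$, so the exceptional phases
contribute at most $e^{-c/\hbar}/2\pi$. For the other phases the occupation of
each partner is conserved. Each of the $O(M^2)$ edge states is within $C\rho$ of
its partner, with $\rho$ as in appendix C, and $M^2\rho=o(e^{-c/\hbar})$.
\end{proof}

The sum rule forbids a current in any ensemble that depends on energy alone
\cite{SP05}. A current can nevertheless develop from an initial state with
balanced velocities, as was suggested classically in \cite{AD09}. Fix a
non-constant profile, an energy $E$ with $d<2\rc$, and a point with
$0<y_0<\min(d,\beta\rc/2)$. For a normalized $A\in C_c^\infty(\mathbb R^2)$,
consider the packet
\begin{equation}\label{eq:packet}
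\psi_+=\hbar^{-1/2}A\Bigl(\frac{x-x_0}{\sqrt\hbar},\frac{y-y_0}{\sqrt\hbar}\Bigr)
e^{i(s-By_0)x/\hbar},
\end{equation}
which starts to the right with speed $s$.

\begin{corollary}\label{co:packet}
Let $\psi_-$ be any normalized state with $\norm{(H-E)\psi_-}\to0$ and
$\ip{\psi_+,\psi_-}\to0$ as $\hbar\to0$. If $\psi(0)$ is the normalized sum
$\psi_++\psi_-$, then
\[
\liminf_{\hbar\to0}\ \lim_{T\to\infty}\frac1T\int_0^T
\ip{\psi(t),\pi_x\psi(t)}\dd t\ge\frac{\beta s}4 .
\]
\end{corollary}

\begin{proof}
For each $k$ let $Q=\sum_\lambda\Pi_\lambda\pi_x\Pi_\lambda$, where the
$\Pi_\lambda$ are the eigenprojections of $H$. Time averaging removes the
off-diagonal terms, so the inner limit is $\ip{\psi(0),Q\psi(0)}$ by dominated
convergence, as in \cite{AK98}. The operator $Q$ commutes with $H$, and
$Q^2\le2H$. Theorem \ref{th:left} gives
$\ip{\psi_-,Q\psi_-}\ge-(1-\beta)s-o(1)$.

The packet $\psi_+$ is supported in the free strip, and its spreads in $p$ and in
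energy are $O(\sqrt\hbar)$. Up to $o(1)$ in norm it is therefore a superposition
of edge states with $p$ and $\eps$ within $\hbar^{1/4}$ of $s-By_0$ and $E$.
Their velocity is $V+o(1)$, where $V>v_*$ is the velocity of the skipping orbit
of height $y_0$. The Bloch components of $\psi_+$ all have norm $1$. As in the
previous proof, we may discard the exceptional phases and replace the edge states
by their partners. With $Q^2\le2H$ controlling the remainder, we get
$\norm{(Q-V)\psi_+}\to0$. The cross terms therefore vanish in the limit. Finally
$V\ge s-By_0\ge(1-\beta/2)s$, so $\frac12[V-(1-\beta)s]\ge\beta s/4$.
\end{proof}

One may take for $\psi_-$ the packet \eqref{eq:packet} with $s$ replaced by $-s$.
In the barrier billiard, with $x_0$ between two barriers, one may also take the
image of $\psi_+$ under a half-turn of the channel. In both cases the initial
current tends to zero. In the second case the current would vanish at all times
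without the barriers, so it is they that produce it, however short they are.

\section{Conclusion}

For magnetic chains with one straight wall, directed quantum transport can be
established without knowing anything about the chaotic dynamics. The ceiling
enters the rightward speed limit only through its distance from the floor and the
fact that it never pushes upward. This suffices to separate the skipping states
from all others by their velocity, and hence to isolate their levels for all but
exponentially few Bloch phases. The regular peak and the opposite mean drift seen
in \cite{AD09} follow, together with the asymmetry of the distribution.

Several questions remain. We have not determined the shape of the velocity
distribution below $v_*$, only its mean and a bound on its support. That shape
should depend on the ergodic decomposition of the complement of $R_m$, which is
not known for the barrier billiard. Theorem \ref{th:main} leaves out a layer of
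arbitrarily small but fixed width $\delta$ at the border of $R_m$, where mixed
states are to be expected. The margin $\beta$ has not been optimized. It would
also be of interest to find the largest admissible $c$ in the condition $l\le
e^{c/\hbar}$ and to compare it with the tunnelling exponents of \cite{Fei06}.

\appendix

\section*{Appendix A: Transverse modes}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use weak limits of densities, a standard device \cite{Zw12} which here avoids
uniform approximations at turning points. Put $\Gamma=s^2-\xi^2$. Let $u$ be
defined on $(0,D)$, with $u(0)=0$ and $f=\hbar^2u''+\Gamma u$. Consider a
sequence with $\hbar\to0$, $s$ convergent, $p$ bounded above,
$\norm u+\norm{\hbar u'}\le C$ and $\norm f=o(\hbar)$.

For real $\gamma\in C_c^\infty([0,D))$, integration by parts gives
\begin{equation}\label{eq:A1}
\int\gamma\,(\hbar^2|u'|^2-\Gamma|u|^2)
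=-\Re\int(\gamma\bar uf+\hbar^2\gamma'\bar uu')=o(1).
\end{equation}
Also $(\hbar^2|u'|^2+\Gamma|u|^2)'=\Gamma'|u|^2+2\Re\bar u'f$. Multiply this by
$\gamma$, integrate, and use \eqref{eq:A1} with $\gamma'$ in place of $\gamma$.
The result is
\begin{equation}\label{eq:A2}
\int(2\gamma'\Gamma+\gamma\Gamma')|u|^2=-2B\gamma(0)P[u]+o(1).
\end{equation}
The errors do not depend on $p$. We claim that, along a subsequence:
\begin{itemize}
\item[(I)] If $\lim p\le-s$, including $p\to-\infty$, then $P[u]\to0$.
\item[(II)] If $\lim p=s\cos\theta$ with $0<\theta<\pi$, then $|u|^2\dd y$
converges vaguely on $[0,D)$ to a measure $\mu=\nu\,|{\rm d}\alpha|$ on the
allowed region, where $\xi=s\cos\alpha$ and $\nu\ge0$ is constant. Moreover
$\hbar^2|u'|^2\dd y\to\Gamma\mu$ and $P[u]\to\nu s\sin\theta$.
\end{itemize}

If $p\to-\infty$, take $\gamma$ non-increasing with $\gamma(0)=1$. Then
$\Gamma\le0\le\Gamma'$, so the left side of \eqref{eq:A2} is non-negative and
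$P[u]\to0$.

Otherwise pass to a subsequence on which $p$ converges and $|u|^2\dd y\to\mu$. By
\eqref{eq:A2}, $P[u]$ has a limit $P_\infty$. By \eqref{eq:A1},
$\hbar^2|u'|^2\dd y\to\Gamma\mu$, so $\mu$ is supported where $\Gamma\ge0$. On
the interval where $y>0$ and $\Gamma>0$ we have
$2\gamma'\Gamma+\gamma\Gamma'=2\sqrt\Gamma(\gamma\sqrt\Gamma)'$. There
\eqref{eq:A2} forces $\mu=\nu B\dd y/\sqrt\Gamma=\nu|{\rm d}\alpha|$. This part
contributes $-2\nu B\gamma(0)\sqrt{\Gamma(0)_+}$ to the left side of
\eqref{eq:A2}. An atom at an interior zero of $\Gamma$ is then impossible, since
$\Gamma'\ne0$ there. An atom $\mu_0$ at $y=0$ must satisfy
\[
\mu_0\bigl(2\gamma'(0)\Gamma(0)+\gamma(0)\Gamma'(0)\bigr)
=2B\gamma(0)\bigl(\nu\sqrt{\Gamma(0)_+}-P_\infty\bigr)
\]
for all $\gamma$. If $\Gamma(0)\ne0$, this gives $\mu_0=0$ and
$P_\infty=\nu\sqrt{\Gamma(0)_+}$. If $p=-s$, it gives $s\mu_0=-P_\infty$, so both
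vanish. This proves (I) and (II).

\begin{proof}[Proof of Lemma \ref{le:open}]
If the lemma fails, there is a sequence with
$\norm u^2+\norm{\hbar u'}^2+\hbar^{-3}\norm f^2=1$ on which $2sK(\theta_0)P[u]$
exceeds the integral by a fixed positive amount. We may assume that $s$ and
$\theta_0$ converge, and take $D=d$. Case (I) is excluded at once. In case (II)
we have $\theta\ge\theta_0$, and the lower limit of the integral is at least
\[
\int\bigl[(s-\xi)^2+\Gamma\bigr]\dd\mu
=2s^2\nu\int_{\alpha_d}^\theta(1-\cos\alpha)\dd\alpha=2sK(\theta)P_\infty .
\]
This contradicts the monotonicity of $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:edge}]
Write $U=U_{n,p}$. We have $p<s$, $\norm{\hbar U'}\le s$, and
$U^2\le2\norm U\norm{U'}\le2s/\hbar$. For any $\eta>0$, beyond
$y_1=(s-p)/B+\eta$ we have $-\Gamma\ge2sB\eta$. There $|U|$ is convex and
decreasing, and comparison with a constant coefficient gives
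\begin{equation}\label{eq:decay}
|U(y)|\le\sqrt{2s/\hbar}\;e^{-\sqrt{2sB\eta}\,(y-y_1)/\hbar},\qquad
\hbar|U'(y+\hbar)|\le|U(y)| .
\end{equation}

(i) It suffices to consider sequences on which $s$ and $p$ have limits. If
$\lim p=s$, use $p\le v\le s$. In case (I), $v=P[U]\to0$. In case (II), take $D$
beyond the turning point. By \eqref{eq:decay}, $\mu$ has mass $1$, so
$\nu=1/\theta$ and $v\to s\sin\theta/\theta$.

(ii) By (i), the angle $\theta$ of a $\delta$-fast state stays below $\theta_*$
by a fixed amount. This gives $\eta$, and \eqref{eq:sigma} follows from
\eqref{eq:decay}.

(iii) Regard the two eigenfunctions as functions of $\xi$. Both are multiples of
the one solution that decays at $+\infty$, cut off at its $n$th and $n'$th zeros
from the right, $\xi=p$ and $\xi=p'<p$. Each velocity is the mean of $\xi$. If
$\omega$ is the weight of $U_{n',p'}$ in $p'<\xi<p$, then
\[
v_n-v_{n'}\ge\omega(v_n-p)=\omega B\int yU_{n,p}^2\dd y\ge\omega B\hbar/4s,
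\]
where the last step uses $U^2\le2s/\hbar$.

It remains to bound $\omega$. Let $U=U_{n',p'}$, with
$\hbar U'(0)=\sqrt{2Bv_{n'}}$. As long as $U\ge0$ we have $\hbar^2U''\ge-s^2U$.
Sturm comparison gives $U\ge s^{-1}\sqrt{2Bv_{n'}}\sin(sy/\hbar)$ on
$(0,\pi\hbar/s)$. This interval precedes the first interior zero, so
$\omega\ge\pi Bv_{n'}\hbar/s^3$.
\end{proof}

\section*{Appendix B: Force balance}

We prove \eqref{eq:rellich} by a translation argument that needs no regularity of
the ceiling. Extend $\psi$ by zero to all $y\in\mathbb R$, and let $\mathfrak h$
be the sesquilinear form of $H-E$ on $(0,l)\times\mathbb R$. For small $t>0$ put
$\psi_t(x,y)=\psi(x,y+t)$ and $\vartheta=\psi_t-\psi$. Then
$\vartheta/t\to\partial_y\psi$ in $L^2$. Denote the first term on the right of
\eqref{eq:rellich} by $P$.

Since $\Omega$ lies below a graph, $\vartheta$ satisfies the Dirichlet condition
on the ceiling. Precisely, it belongs to the form domain of $H$ once it is cut
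off near and below the floor. Near the flat floor $\psi$ is of class $H^2$, and
$\vartheta(x,0)=t\,\partial_y\psi(x,0)+o(t)$ in $L^2(0,l)$. Green's formula
therefore has a boundary term at the floor only:
\[
\mathfrak h(\vartheta,\psi)=t\ip{\partial_y\psi,(H-E)\psi}-tBP+o(t).
\]
Keeping only the transverse kinetic energy in the layer $-t<y<0$, we also have
\[
\mathfrak h(\vartheta,\vartheta)\ge
\frac{\hbar^2}2\int_{0<y<t}|\partial_y\psi|^2-E\norm\vartheta^2=tBP+o(t).
\]
Finally, the translation replaces $\pi_x$ by $\pi_x-Bt$, so
\[
-tBv+O(t^2)=\mathfrak h(\psi_t,\psi_t)-\mathfrak h(\psi,\psi)
=\mathfrak h(\vartheta,\vartheta)+2\Re\mathfrak h(\vartheta,\psi).
\]
Dividing by $t$ and letting $t\to0$ gives \eqref{eq:rellich}.

\section*{Appendix C: Proof of Theorem \ref{th:main}}

Since $\delta$ is arbitrary, it suffices to prove (a) for $3\delta$-fast edge
states. With $\sigma$ from \eqref{eq:sigma}, put
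\[
\rho=\sigma^{1/3},\qquad\Delta=\rho M^3,\qquad c=c_0/40 .
\]
For $l\le e^{c/\hbar}$ we then have $\rho M^{10}=o(e^{-c/\hbar})$. In particular,
Proposition \ref{pr:right} applies. We work with the family $H(q)$,
$0\le q<2\pi/M$, and remove two small sets of $q$.

\medskip\noindent\emph{Resonances between edge states.}
Let $\mathcal B_1$ be the set of $q$ at which two distinct $\delta$-fast edge
states $(n,j)$ and $(n',j')$, with energies near $I$, differ in energy by at most
$\Delta$. By Lemma \ref{le:edge}(i), the slopes of both branches stay above
$\delta/2$ within a distance $2\pi/M$ of $p_j$ and $p_{j'}$. If $n=n'$, the
energies thus differ by at least $\pi\delta/M>\Delta$. So let $n<n'$.

Let $\hat p_n(E)$ be the inverse function of $\eps_n$. At a resonance, with
$E=\eps_n(p_j)$, the difference $\hat p_n(E)-\hat p_{n'}(E)$ is within
$2\Delta/\delta$ of the constant $2\pi(j-j')/M$. Its derivative is
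$1/v_n-1/v_{n'}$. By Lemma \ref{le:edge}(iii), this is negative everywhere and is
at most $-\hbar^2/C$ at the resonant energies. These energies therefore have
measure at most $C\Delta/\hbar^2$. So do the corresponding $q$, since $\eps_n$ is
increasing and has slope at least $\delta$ there. Summing over at most $CM^4$
pairs gives $|\mathcal B_1|\le C\rho M^9$.

\medskip\noindent\emph{Resonances with the other levels.}
Cover the range of $q$ by at most $C/\rho$ intervals $J$ of length at most
$\rho$. Consider each triple $(n,j,J)$ for which some
$q_0\in J\setminus\mathcal B_1$ makes $\varphi_{nj}$ $3\delta$-fast, with energy
$\eps_0\in I$. Fix one such $q_0$. Let $\hat\varphi$ be the normalized periodic
part of $\zeta\varphi_{nj}$ at $q_0$, and keep it fixed as $q$ varies. Then
$\norm{(H(q)-\eps_0)\hat\varphi}\le C\rho$ on $J$.

Restrict the form of $H(q)$ to the orthogonal complement of $\hat\varphi$. This
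is an analytic family with a fixed form domain. Its ordered eigenvalues
$\lambda_m(q)$ are continuous and piecewise analytic, with slopes equal to the
velocities of eigenvectors \cite{Kato}. By the min--max principle they interlace
with those of $H(q)$:
\[
E_m(q)\le\lambda_m(q)\le E_{m+1}(q).
\]

Write $\eps(q)=\eps_n(q+2\pi j/M)$, and suppose that
$|\lambda_m-\eps|\le\rho^2$ somewhere in $J$. This is possible for at most $CM^2$
indices $m$. Slopes are bounded, so $|\lambda_m-\eps_0|\le C\rho$ throughout $J$.
A normalized eigenvector $\psi\perp\hat\varphi$ lies in the domain of $H(q)$ and
satisfies
\[
(H(q)-\lambda_m)\psi=\ip{(H(q)-\eps_0)\hat\varphi,\psi}\,\hat\varphi .
\]
Consequently $\norm{(H(q_0)-\eps_0)\psi}\le C\rho\le\hbar^2$.

The overlap of $\psi$ with $\varphi_{nj}$ at $q_0$ is at most $\sigma$. Any other
$\delta$-fast edge state at $q_0$ with energy near $I$ is more than $\Delta$ away
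from $\eps_0$, because $q_0\notin\mathcal B_1$. By \eqref{eq:sigma}, its overlap
with $\psi$ is at most $C\rho/\Delta+\sigma<M^{-2}$. Proposition \ref{pr:right},
applied at $q_0$, now shows that
\[
\lambda_m'(q)\le v_*(\eps_0)+2\delta+\rho\qquad\text{for almost all }q\in J .
\]
By Lemma \ref{le:edge}(i), $\eps'(q)\ge v_*(\eps_0)+3\delta-o(1)$ on $J$. Hence
$\eps-\lambda_m$ increases at a rate of at least $\delta/2$. The subset of $J$
where $|\lambda_m-\eps|\le\rho^2$ thus has measure at most $4\rho^2/\delta$. Let
$\mathcal B_2$ be the union of these subsets over all $m$ and all triples. Then
$|\mathcal B_2|\le C\rho M^4$.

\medskip\noindent\emph{Identification of the eigenstates.}
In the variable $k=Mq$, the set $\mathcal B_1\cup\mathcal B_2$ has measure at
most $C\rho M^{10}\le e^{-c/\hbar}$. Take $q$ outside it, and a $3\delta$-fast
edge state $\varphi$ with energy $\eps\in I$. Its triple is among those
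considered, so no $\lambda_m(q)$ lies within $\rho^2$ of $\eps$. By interlacing,
$H(q)$ has at most one eigenvalue there, counted with multiplicity.

By \eqref{eq:sigma} and the spectral theorem there is exactly one, and it lies
within $2\sigma$ of $\eps$. With a suitable phase, its eigenfunction satisfies
$\norm{\psi-\varphi}\le C\sigma/\rho^2=C\rho$. The velocities differ by at most
$\norm{\psi-\varphi}(\norm{\pi_x\psi}+\norm{\pi_x\varphi})\le C\rho$. This proves
(a).

For (b), apply (a) with $\delta/2$ in place of $\delta$ and with a slightly
larger energy interval, decreasing $c$ accordingly. Let $\psi$ be a $\delta$-fast
eigenstate with energy in $I$. By Proposition \ref{pr:right}, it has overlap at
least $M^{-2}$ with some $(\delta/2)$-fast edge state. That edge state is within
$C\rho<M^{-2}$ of its partner, so $\psi$ is not orthogonal to the partner. The
partner's eigenvalue is simple, and therefore $\psi$ equals it up to a phase.
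\hfill$\square$

\end{document}
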